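\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathop{\rm E}\nolimits}
\newcommand{\cN}{\mathcal N}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Sharp Bounds for Majority and Other Symmetric Functions\\ in Noisy Sensor Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dutta and Radhakrishnan showed that a noisy network of $N$ randomly placed sensors needs $\Omega(N\log\log N)$ transmissions to compute majority if its transmission radius $R$ is at most $N^{-1/3}$. We determine the number of transmissions up to a factor $1+o(1)$, for every radius $R=o(1)$ at which the network is connected. It is of order $N\log\log(1/R)$. The leading constant passes through four regimes as $R$ grows, and it does not depend on the permitted error probability.

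The result extends to all symmetric boolean functions. If the change of value nearest to the middle layer is at distance $k$ from the ends, the cost is of order $N\log\log\min\{k,1/R\}$, and we find the leading constant whenever this is superlinear.
\end{abstract}

\section{Introduction}

We determine how many transmissions a noisy wireless network needs to compute a symmetric function. In our setting $N$ sensors are scattered at random over the unit square, each holds one bit, and a transmission is heard, with independent noise, by all sensors within distance $R$.

Ying, Srikant and Dullerud~\cite{YSD} computed the sum of the bits with $O(N\log\log N)$ transmissions. Dutta and Radhakrishnan~\cite{DR} proved that majority needs $\Omega(N\log\log N)$ transmissions when $R\le N^{-1/3}$. When every sensor hears every other, however, $O(N)$ transmissions are enough~\cite{KM,GKS}. This leaves open what happens at intermediate radii, what the constant is, and how the cost depends on the function. We answer these questions in the model of~\cite{DR}.

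\begin{definition}[Noisy network, protocol]
A network is a graph $G$ in which each vertex (processor) $v$ holds a bit $x_v$. A protocol of cost $T$ fixes speakers $v_1,\dots,v_T$ in advance. In step $t$, processor $v_t$ broadcasts one bit, a function of its input and of the bits it has received. Each neighbor gets this bit flipped with probability exactly $\epsilon$, independently over neighbors and steps. The last bit broadcast is the output. We write $\cost_{\epsilon,\delta}(f,G)$ for the least cost of a protocol that, on every input $x$, outputs $f(x)$ with probability at least $1-\delta$.
\end{definition}

\begin{definition}[Random planar network]
The network $\cN(N,R)$ consists of $N$ independent uniform points of $[0,1]^2$. Two points are adjacent if their distance is at most $R$.
\end{definition}

\begin{definition}[Channel constants]
For $\epsilon\in(0,\frac12)$ let $\rho=(1-\epsilon)/\epsilon$. The R\'enyi divergences of orders $1,2,\infty$ between a noisy one and a noisy zero are
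\[
D_1=(1-2\epsilon)\ln\rho\quad<\quad
D_2=\ln\Big(\frac{(1-\epsilon)^2}{\epsilon}+\frac{\epsilon^2}{1-\epsilon}\Big)\quad<\quad
D_\infty=\ln\rho .
\]
Put
\[
I(q)=q\ln\frac{q}{1-\epsilon}+(1-q)\ln\frac{1-q}{\epsilon},\qquad
J(q)=(2q-1)\ln\rho,\qquad a_0=\frac{\ln(1/\epsilon)}{\ln\rho}.
\]
For $1\le a\le a_0$ let $q(a)\in[1-\epsilon,1]$ solve $I(q)=(a-1)J(q)$. Set $q(a)=1-\epsilon$ for $a<1$ and $q(a)=1$ for $a>a_0$. Finally, let $\Phi(a)=J(q(a))$.
\end{definition}

On $(1-\epsilon,1]$ the ratio $I/J$ is the product of the positive increasing functions $I(q)/(q-1+\epsilon)$ and $(q-1+\epsilon)/J(q)$. It therefore increases strictly from $0$ to $a_0-1$. So $q(a)$ is well defined, and $\Phi$ rises continuously from $\Phi(1)=D_1$ to $\Phi(a_0)=D_\infty$.

For a non-constant symmetric $f:\{0,1\}^N\to\{0,1\}$, let $k(f)$ be the largest value of $\min\{j,N+1-j\}$ over all $j$ such that $f$ differs on the weights $j-1$ and $j$. Thus $k=1$ for OR, and $k=\lceil N/2\rceil$ for majority and parity. Write $\lambda(u)=\ln\ln\max\{u,16\}$.

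\begin{theorem}[Main theorem]\label{thm:main}
Fix $\epsilon,\delta\in(0,\frac12)$ and $\gamma\in(0,1)$. There is a constant $C$ such that the following holds for every $R=R(N)\le\sqrt2$ with $NR^2\ge\frac14\ln N$. With probability $1-o(1)$, either $\cN=\cN(N,R)$ is disconnected, or every non-constant symmetric $f$ satisfies
\[
(1-\gamma)Nd^*-CN\ \le\ \cost_{\epsilon,\delta}(f,\cN)\ \le\ (1+\gamma)Nd^*+CN ,
\]
where, with $k=k(f)$ and $a=\ln(NR^2)/\lambda(k)$,
\[
d^*=\begin{cases}
\lambda(k)/\Phi(a) & \text{if } R\le N^{-1/3},\\[2pt]
\min\{\lambda(k)/D_\infty,\ \lambda(1/R)/D_2\} & \text{if } R>N^{-1/3}.
\end{cases}
\]
\end{theorem}

\begin{corollary}[Majority]
Let $R\to0$. With probability $1-o(1)$, either $\cN(N,R)$ is disconnected, or majority and parity both cost $(1+o(1))N$ times
\[
\begin{array}{ll}
(\ln\ln N)/D_1 & \text{if } NR^2=(\ln N)^{1+o(1)},\\[2pt]
(\ln\ln N)/\Phi(a) & \text{if } NR^2=(\ln N)^{a+o(1)} \text{ with } 1<a<a_0,\\[2pt]
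(\ln\ln N)/D_\infty & \text{if } NR^2\ge(\ln N)^{a_0-o(1)} \text{ and } \ln(1/R)\ge(\ln N)^{D_2/D_\infty},\\[2pt]
(\ln\ln(1/R))/D_2 & \text{if } \ln(1/R)\le(\ln N)^{D_2/D_\infty}.
\end{array}
\]
\end{corollary}

\paragraph{Remarks:}
\begin{itemize}
\item The assumption on $R$ excludes nothing of interest. Connectivity sets in at $\pi NR^2\sim\ln N$~\cite{GK,Penrose}, and the network is complete at $R=\sqrt2$.
\item Every processor must speak. Hence the cost is $\Theta(N\lambda(\min\{k,1/R\}))$ in all cases, and it is linear exactly when $\min\{k,1/R\}$ is bounded.
\item The threshold is sharp. If $d^*\to\infty$, a protocol of cost $(1-\gamma)Nd^*$ errs with probability $\frac12-o(1)$ on some input, even if its messages may depend on shared coins.
\item For $\epsilon=\frac13$, majority costs $(3+o(1))N\log_2\ln N$ near the connectivity threshold, and $(1+o(1))N\log_2\ln N$ at $R=N^{-1/3}$.
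\end{itemize}

\subsection{Related work}

For the complete network, Gallager~\cite{Gallager} collected all the bits with $O(N\log\log N)$ transmissions, and Goyal, Kindler and Saks~\cite{GKS} proved this order optimal. Kushilevitz and Mansour~\cite{KM} gave linear protocols for threshold functions, and these were extended to all symmetric functions in~\cite{GKS}.

For random planar networks, the closest results are the protocol of~\cite{YSD}, the majority bound of~\cite{DR}, and the bound of Dutta, Kanoria, Manjunath and Radhakrishnan~\cite{DKMR} that parity needs $\Omega(N\log\log N)$ transmissions when $R\le N^{-\beta}$ for a fixed $\beta>0$. Extensions of this bound to other functions are indicated in~\cite{DR}. Kanoria and Manjunath~\cite{KaM} computed OR with $O(N)$ transmissions. Grids are treated in~\cite{KAF}, and data collection on general graphs in~\cite{YKG}. These results concern orders of growth.

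For noisy decision trees, the order of the complexity of threshold functions was found by Feige, Raghavan, Peleg and Upfal~\cite{FRPU}, and leading constants were obtained recently~\cite{WGZW,GLX}. We know of no earlier result of the latter kind for random planar networks.

\subsection{Techniques}

Our protocols follow the plan of~\cite{YSD}: count inside small cells, and add the counts along a tree. As in~\cite{Gallager}, every processor first repeats its bit $d$ times. Everything after that will cost $O(N)$. Inside a cell, a leader announces a guess of the input, and the others point out where their copies contradict it. A large cell contains listeners whose copies are unusually convincing and a small cell may not, which is the source of $\Phi$. A very large cell can also be counted statistically without being decoded, an idea from~\cite{KM,GKS}. Doing this with likelihood ratios gives $D_2$.

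For the lower bound we use the cell decomposition of~\cite{DKMR}, and the device from~\cite{GKS} of separating a speaker's input from what it has heard. As in~\cite{DR}, the probability of a transcript is then a product over cells, and the aim is to accumulate a little uncertainty from each cell. We do not pass to decision trees, since that step loses a constant factor in $d$. We estimate directly how the probability of a transcript changes when one bit is flipped, and this settles small radii. For large radii we also bound the interaction of two flips, with the help of the pinning technique of Montanari~\cite{Montanari} and Raghavendra and Tan~\cite{RT}. The cells are combined by comparing three consecutive weights.

\section{The upper bound}

\paragraph{Preliminaries.}
Implied constants may depend on $\epsilon,\delta,\gamma$. We write $|y|$ for Hamming weight. Let $P_b$ be the distribution on $\{0,1\}^d$ of $d$ noisy copies of the bit $b$, and put
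\[
\ell(y)=P_1(y)/P_0(y)=e^{dJ(|y|/d)},\qquad K=e^{dD_\infty},\qquad \chi=e^{dD_2}.
\]
Then $1/K\le\ell\le K$, $\E_{P_0}\ell=1$ and $\E_{P_0}\ell^2=\E_{P_1}\ell=\chi$. Let $\theta_b=P_b[\,|y|\ge qd\,]$. The formula for $\ell$ and the standard binomial tail estimates give, uniformly in $q$,
\begin{equation}\label{eq:tails}
\begin{gathered}
\theta_0\le e^{-dJ(q)}\theta_1,\qquad 1-\theta_1\le e^{-dI(q)}\ \ \text{for } q\le1-\epsilon,\\
e^{-dI(q)-o(d)}\le\theta_1\le e^{-dI(q)}\ \ \text{for } 1-\epsilon\le q\le1 .
\end{gathered}
\end{equation}

We allow shared coins for now. A clique is \emph{prepared} if each member has broadcast its input $d$ times. Each member then holds $d$ independent copies of every input in the clique (it simulates the copies of its own). One member is the \emph{leader}. We use two primitives.
\begin{description}
\item[Messages.] A string of $b$ bits can be broadcast with $O(b+u)$ transmissions so that any given neighbor decodes it wrongly with probability at most $e^{-u}$. (Use an asymptotically good code, and repeat each symbol a constant number of times.)
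\item[Tests.] To test an index $i$ with error $e^{-u}$, the holders of $O(u)$ distinct copies of $x_i$ rebroadcast them, and the leader takes the majority. This works because the copies arrive wrong independently, each with probability at most $2\epsilon(1-\epsilon)<\frac12$. The speakers do not depend on $i$, so $i$ may be announced during the run. In the analysis we attach separate channel noise to each $i$, so that the outcome is defined even for indices that are not tested.
\end{description}

The upper bound rests on three lemmas about a prepared clique with $n$ members and input $x$.

\begin{lemma}[Decoding]\label{lm:decode}
Fix $c>0$. Let $L$ be sufficiently large, $n\ge cL$, and $d\ge(1+\gamma)\ln L/\Phi(\ln n/\ln L)$. With $O(n)$ further transmissions the leader can find $\hat x$ such that $\Pr[\hat x_i\ne x_i]\le e^{-L}$ for every $i$.
\end{lemma}

\begin{lemma}[Finding $k$ ones]\label{lm:find}
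Let $k$ be sufficiently large, $r_0=\lceil3\log_2k\rceil$ and $L=r_0\ln4$. Under the hypotheses of Lemma~\ref{lm:decode}, the leader can list the first $\min\{k,|x|\}$ ones of $x$ with $O(n)$ further transmissions and error $O(k^{-3})$.
\end{lemma}

\begin{lemma}[Counting]\label{lm:count}
Let $L$ be sufficiently large, $n\ge e^L$, and $d\ge(1+\gamma)\ln L/D_2$. The leader can find $|x|$ with $O(n)$ further transmissions and error at most $e^{-L}$.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $d=\lceil(1+2\gamma)d^*\rceil+C_0$ for a large constant $C_0$. Since $\gamma$ is arbitrary, it suffices to give a protocol of cost $Nd+O(N)$.

Cut the square into $M=\lceil\sqrt2/R\rceil^2\le8/R^2$ equal cells. Each cell is a clique, and its expected size is $\mu=N/M\ge(\ln N)/32$. Call a cell \emph{thin} if it has fewer than $\mu/2$ processors. This has probability at most $e^{-\mu/8}\le N^{-1/256}$. So, with probability $1-o(1)$, thin cells contain at most $N/\ln N$ processors in total.

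Choose a leader in each non-empty cell. If the network is connected, the leaders can be joined in a rooted tree whose edges are paths of at most three hops. With $O(M\ln N)=O(N)$ transmissions and error $o(1)$, we can therefore add up the leaders' counts at the root, or send $O(\ln N)$ bits from the root to everyone.

Every processor first broadcasts its input $d$ times. Those in thin cells do so $O(\ln N)$ more times, so that their leaders learn all these inputs with total error $o(1)$. Every other cell is a prepared clique of some size $n\ge\mu/2$.

\emph{First case: $R\le N^{-1/3}$ or $d^*=\lambda(k)/D_\infty$.} Here $d^*=\lambda(k)/\Phi(a)$ for large $N$, because $R>N^{-1/3}$ forces $a\ge a_0$. The function $f$ is constant on the weights from $k$ to $N-k$. So it is determined by $\min\{k,|x|\}$ and $\min\{k,N-|x|\}$. This remains true when $k$ is replaced by $\max\{k,k_0\}$ for a large constant $k_0$, and we make this replacement. We compute the first quantity; the second is symmetric and uses the same copies.

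In Lemma~\ref{lm:find} we have $L=O(\ln N)=O(n)$, $\ln L=\lambda(k)+O(1)$ and $\ln n\ge\ln(NR^2)-O(1)$. The function $\Phi$ is continuous, non-decreasing, and constant outside $[1,a_0]$. Hence the hypothesis on $d$ holds if first $k_0$ and then $C_0$ are chosen large.

Each leader of a cell that is not thin applies the lemma, announces the first index on its list, and tests it with error $N^{-3}$. This last step costs $O(\ln N)=O(n)$, and the $nd$ available copies suffice when $C_0$ is large. The leader reports the length of its list if the test returns one, and reports zero otherwise. With probability $1-o(1)$ all these announcements and tests are correct, and then every cell without ones reports zero. Among the cells containing a one, consider the first $k$, or all of them if there are fewer. Their lists are all correct with probability $1-O(k^{-2})$. In that event the sum of the reports, truncated at $k$, is $\min\{k,|x|\}$.

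\emph{Second case: $d^*=\lambda(1/R)/D_2<\lambda(k)/D_\infty$.} Now $\ln(1/R)\le(\ln N)^{D_2/D_\infty}$, so $M=N^{o(1)}$. Let $L$ be the larger of $\ln(4M/\delta)$ and a large constant. Then $n\ge e^L$ and $\ln L\le\lambda(1/R)+O(1)$. Lemma~\ref{lm:count} counts all cells with total error at most $\delta/4$.

In both cases the error is at most $\delta/2$. We remove the coins by Newman's sampling argument~\cite{Newman}. By Hoeffding's inequality and a union bound over the $2^N$ inputs, there is a list of $O(N)$ settings of the coins such that a random member has error at most $3\delta/4$ on every input. The root draws an index into this list, obtaining each of its $O(\ln N)$ bits as the parity of $O(\ln N)$ noisy zeros sent by a neighbor. The index is within $o(1)$ of uniform, and the root distributes it at cost $O(N)$.
\end{proof}

We turn to the three lemmas.

\begin{proof}[Proof of Lemma~\ref{lm:decode}]
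We split the clique into groups of size at least $cL$ and at most $L^{O(1)}$, each with its own leader. We show that the leader of a group of size $g$ can learn the inputs of the group with $O(g)$ transmissions and error $O(e^{-2L})$. It then forwards them within the same bounds.

The group works in $O(1)$ rounds. In each round its leader broadcasts the current guess, at cost $O(g)$ and with total error at most $e^{-2L}$. Let $E$ be the set of wrong positions. A fresh team of $h=\lceil Ag/\ln L\rceil$ members acts as \emph{helpers}, where $A\ge1$ is a large constant. Their copies are independent of $E$. A helper \emph{flags} a position if at least a fraction $q$ of its copies contradict the guess. Flags are independent, and have probability $\theta_1$ on $E$ and $\theta_0$ elsewhere. Each helper then sends $O(\ln L)$ bits, with decoding error a sufficiently large negative power of $L$. A round thus costs $O(g)$.

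For a small constant $\eta>0$, we show that a round turns a bound $|E|\le m$, where $m\ge1$, into $|E|\le mL^{-\eta/4}$, except with probability $e^{-2L}$. After $O(1)$ rounds $E$ is then empty.

In this proof let $a=\ln n/\ln L$. By uniform continuity of $\Phi$ there is a constant $\beta>0$ such that $d\ge(1+\gamma/2)\ln L/\Phi(a-\beta)$.

\emph{Case 1: $a\le1+\beta$.} Use groups of size $\Theta(L)$. Here $d\ge(1+\gamma/2)\ln L/D_1$. For $q$ slightly below $1-\epsilon$, (\ref{eq:tails}) gives $1-\theta_1\le L^{-\eta}$ and $\theta_0\le L^{-1-\eta}$. Start with any guess and $m=g$.

Each helper uses shared coins to choose a set $B$, containing each position independently with probability $p=\min\{1,L^{\eta/2}/m\}$, and a uniformly random function $H$ from sets to strings of $\lceil\log_2L\rceil$ bits. It sends the value of $H$ on the set of its flags in $B$. It \emph{supports} a set $E'$ if the value received is $H(B\cap E')$. The leader flips its guess on a set with the most supporters.

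Fix $E'$ with $|E\triangle E'|>mL^{-\eta/4}$. The flags in $B$ differ from $B\cap E$ with probability at most $pmL^{-\eta}+gL^{-1-\eta}=O(L^{-\eta/2})$. The set $B$ misses $E\triangle E'$ with probability at most $\exp(-L^{\eta/4})$. A hash collision or a decoding error has probability $O(1/L)$. So a helper supports $E$ and not $E'$, except with probability $L^{-\eta/3}$. The leader can choose $E'$ only if at least half the helpers are exceptions. For large $A$ this has probability at most $2^hL^{-\eta h/6}\le2^{-g}e^{-2L}$. A union bound over $E'$ completes this case.

\emph{Case 2: $a>1+\beta$.} Let $a'=\min\{a-\beta,a_0\}$ and $q=q(a')$. Discard copies so that $d=\lceil(1+\eta)\ln L/J(q)\rceil$. Use groups with $L^{a'+\beta}\le g\le3L^{a'+\beta}$. By (\ref{eq:tails}), $\theta_1\ge L^{-(1+\eta)(a'-1)-o(1)}$. Hence, for small $\eta$,
\[
g\theta_1\ge L^{1+\eta},\qquad \theta_0\le\theta_1L^{-1-\eta}.
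\]
The first guess is the bitwise majority of the leader's own copies. Its bits are wrong independently, each with probability $e^{-\Omega(d)}\le L^{-2\eta}$. So we may start with $m=gL^{-\eta}\ge L$, except with probability $(eL^{-\eta})^m\le e^{-2L}$.

A helper keeps each flag with probability $p=\min\{1,1/(4m\theta_1+4g\theta_0)\}$. If exactly one flag is kept it names that position, and otherwise it sends a blank. The leader hears a given wrong position with probability at least $p\theta_1/2$, and a given correct position with probability at most $p\theta_1/100$. (Decoding errors are negligible because $p\theta_1\ge1/(8g)$.) Put
\[
\nu=hp\theta_1\ \ge\ \frac{\min\{L^{1+\eta},\,g/m\}}{8\ln L}.
\]
The leader flips the positions that it hears at least $\nu/4$ times.

Let $m'=\lceil mL^{-\eta/2}\rceil$. The number of reports falling in a fixed set is a sum of independent indicators. By the Chernoff bound, $m'$ given wrong positions all stay unflipped with probability at most $e^{-m'\nu/16}$. The same bound holds for $m'$ given correct positions all being flipped. Since $g/m\ge L^\eta$ and $g\ge L^{1+\eta}$, we have $\nu\ge L^\eta/(8\ln L)$ and $m'\nu\ge L^{1+\eta/2}/(8\ln L)$. The union bound therefore gives $2g^{m'}e^{-m'\nu/16}\le e^{-2L}$. Outside this event at most $2(m'-1)\le mL^{-\eta/4}$ errors remain.
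\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:find}]
We apply increasingly reliable tests to a shrinking list, in the spirit of~\cite{FRPU}. Stage $r_0$ runs Lemma~\ref{lm:decode}, and an index passes if $\hat x_i=1$. There is a stage $r>r_0$ as long as $2^{r-1}\le n$. In it the leader announces its list, and every index on the list is tested with error $4^{-r}$. After each stage $r\ge r_0$, the list consists of the first $k+\lfloor n2^{-r}\rfloor$ indices that remain and pass, or all of them if there are fewer.

Stages after $r_0$ occur only if $n\ge k^3$. Each list is announced as a subset of the previous one (at first, of the clique), with error $n^{-3}$ per listener. These announcements fail with total probability $O(k^{-3})$. The total cost is $O\big(n+\sum_r((k+n2^{-r})r+\ln n)\big)=O(n)$.

Let $X$ be the desired list. Some member of $X$ fails stage $r$ with probability at most $k4^{-r}$. By Markov's inequality, more than $n2^{-r}$ zeros of $x$ would pass stage $r$ with probability at most $2^{-r}$. These probabilities sum to $O(k^{-3})$. If none of these events occurs, every list contains $X$. In the last stage $2^r>n$, so the last list contains no zero and has length at most $k$. It therefore equals $X$.
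\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:count}]
Discard copies so that $d=\lceil(1+\gamma)\ln L/D_2\rceil$. Then $\chi\ge L^{1+\gamma}$, and $K$ and $\chi$ are $L^{O(1)}$. Split the clique into halves $V$ and $W$. By symmetry it suffices for a leader in $V$ to count $V$ with error $O(e^{-2L})$. Let $x$ now denote the input on $V$.

Run Lemma~\ref{lm:decode} inside $V$ with parameters $3L$ and $\gamma/2$. It applies because here $\Phi=D_\infty>D_2$. Broadcast the result $\hat x$. Except with probability $O(e^{-2L})$, everyone receives $\hat x$ and it has at most $e^{-L}n$ errors. Fix such an $\hat x$. The copies held by $W$ are independent of it.

For $w\in W$ and $i\in V$, let $y_{wi}\in\{0,1\}^d$ record which of $w$'s copies of $x_i$ contradict $\hat x_i$. It has distribution $P_{b_i}$, where $b_i=x_i\oplus\hat x_i$. Put $\xi=(\ell-1)/(\chi-1)$. Then $|\xi|\le K$ and $\E_{P_b}\xi=b$, and the variance of $\xi$ under $P_0$ is $1/(\chi-1)$. Let $\varphi=\sqrt{\chi/n}$, so that $\varphi K^2=o(1)$. Processor $w$ computes the complex number
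\[
\zeta_w=\exp\Big(\mathrm i\varphi\sum_{i\in V}(1-2\hat x_i)\,\xi(y_{wi})\Big).
\]
Let $\psi_b=\ln\E_{P_b}e^{\mathrm i\varphi\xi}$. By Taylor's theorem,
$\psi_b=\mathrm i\varphi b-\frac{\varphi^2}2\mathrm{Var}_{P_b}\xi+O(\varphi^3K^3)$. The common mean $\Psi=\E\zeta_w$ therefore satisfies
\begin{align*}
\ln|\Psi|&\ge-\frac{\chi}{2n}\Big(\frac{n}{\chi-1}+e^{-L}nK^2\Big)-O(n\varphi^3K^3)\ge-1,\\
\arg\Psi&\equiv \mathrm{Im}\,\psi_0\sum_i(1-2\hat x_i)+\varphi'\,(|x|-|\hat x|)\pmod{2\pi}.
\end{align*}
Here $\varphi'=\mathrm{Im}(\psi_1-\psi_0)=(1+o(1))\varphi$. The second identity is exact, and the leader knows every quantity on its right side except $|x|$.

Each $w$ sends two random signs whose means are the real and imaginary parts of $\zeta_w$. The leader averages what it hears and divides by $1-2\epsilon$. By Hoeffding's inequality it obtains $\Psi$ to within $\varphi/100$, and hence $\arg\Psi$ to within $\varphi/10$, except with probability $e^{-\Omega(n\varphi^2)}=e^{-\Omega(\chi)}\le e^{-2L}$.

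To resolve the ambiguity modulo $2\pi$, each of $\lceil\chi^2\rceil$ members of $W$ sends the weight of its first noisy copy of $x$. This costs $O(\chi^2\ln n)=o(n)$. By Hoeffding's inequality the average, corrected for the noise, gives $|x|$ to within $1/\varphi$, except with probability $O(e^{-2L})$. Two distinct integers in this range predict values of $\arg\Psi$ that differ by at least $\varphi/2$ and by less than $\pi$. So $|x|$ is the only integer consistent with both estimates.
\end{proof}

\section{The lower bound}

If $\min\{k,1/R\}$ is bounded then so is $d^*$, and the term $CN$ makes the bound trivial. In this section, $o(\cdot)$ therefore refers to $\min\{k,1/R\}\to\infty$, uniformly in everything else. We fix a protocol of cost $T\le(1-\gamma)Nd^*$ and show that its error is at least $\frac12-o(1)$. Our hard distribution depends on the protocol only through the order of speakers, so any coins may be fixed.

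Let $T_w$ be the number of transmissions by $w$, and put
\[
d=\lfloor(1-\gamma/2)d^*\rfloor,\qquad m=\lfloor\min\{k^{1/3},1/R\}\rfloor,\qquad
s=\begin{cases}1&\text{if }R\le N^{-1/3},\\ \lfloor k^{1/4}\rfloor&\text{otherwise.}\end{cases}
\]
Both $d$ and $m$ tend to infinity. We use $P_b,\ell,K,\chi$ for this value of $d$. The first step follows~\cite{DKMR}.

\begin{lemma}[Decomposition]\label{lm:cells}
With probability $1-o(1)$ over the network, every such protocol admits disjoint sets of processors $W_1,\dots,W_m$, with subsets $V_c\subseteq W_c$ of a common size $n=\Theta(NR^2)$, such that $mn\le N/2$ and
\begin{enumerate}
\item[(a)] all neighbors of $V_c$ lie in $W_c$;
\item[(b)] each member of $V_c$ speaks at most $d$ times, and is not the last speaker;
\item[(c)] $|W_c|=O(n)$ and $\sum_{w\in W_c}T_w=O(nd)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the square into $M=\lfloor1/R\rfloor^2$ equal cells, and let $\mu=N/M\ge\frac14\ln N$. A cell has more than $20\mu$ processors with probability at most $2^{-20\mu}\le N^{-3}$, so we may assume that none does.

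By Markov's inequality at least $\gamma N/2$ processors speak at most $d$ times. Hence at least $\gamma M/80$ cells contain $n=\lceil\gamma\mu/4\rceil$ such processors. At least a ninth of these cells have pairwise disjoint $3\times3$ surrounding blocks. At least half of those blocks make $O(T/M)=O(nd)$ transmissions each. As $m=o(M)$, we can choose $m$ of them that avoid the last speaker. Let $W_c$ be the processors of the $c$-th block, and $V_c$ the $n$ chosen processors of its central cell.
\end{proof}

\paragraph{The hard inputs.}
After complementing the inputs if necessary, $f$ differs on the weights $k-1$ and $k$. Fix the inputs outside $\bigcup V_c$ so that exactly $k-1-ms$ of them are ones. This is possible because $ms<k\le(N+1)/2$. Note also that $s\le n/4$, since $n=\Omega(N^{1/3})$ when $s>1$.

Independently for each $c$, choose $r$ uniformly from $\{0,\dots,\lfloor n/4\rfloor\}$, and then a uniform $r$-subset $S_c\subseteq V_c$ of \emph{pinned} processors. Given $\sigma\in\{-1,0,1\}^m$, let the set of ones in $V_c$ be a uniform subset $x_c\subseteq V_c\setminus S_c$ of size $s+\sigma_c$. The input then has weight $k-1+\sum_c\sigma_c$.

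\paragraph{The view.}
We describe the run as in~\cite{GKS}. For each step $t$, each neighbor $w$ of $v_t$ is given in advance a noisy copy of $x_{v_t}$ and an independent noisy copy of $0$. These bits form the \emph{data} of $w$. In step $t$ the speaker publicly announces the map $\pi_t:\{0,1\}\to\{0,1\}$ that takes its input to the bit it would send, given what it has received. If $\pi_t$ is the constant $b$, a neighbor receives $b$ plus its copy of $0$, modulo~$2$. If $\pi_t(u)=u\oplus b$, it receives $b$ plus its copy of $x_{v_t}$. This reproduces the distribution of the original run.

By adding unused data, we may assume that every $w\in W_c$ has exactly $d$ copies $Y_{wv}\in\{0,1\}^d$ of the input of every $v\in V_c$. The \emph{view} $\Pi$ consists of $\pi=(\pi_1,\dots,\pi_T)$, the sets $S_c$, and the \emph{pinned copies} $Y_{wv}$ with $w\in W_c$ and $v\in S_c$. It determines the output, because the input of the last speaker is fixed.

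The announcement $\pi_t$ is a function of the earlier announcements and the data of $v_t$. So a sequence $\pi$ occurs exactly when the data of every $w$ lie in a certain set $A_w(\pi)$, which does not depend on the input. Let $p_w$ be the probability of $A_w(\pi)$, given the input and the pinned copies. Under this conditioning, $\pi$ has probability $\prod_wp_w$, and the data of different processors remain independent given $\pi$.

For a fixed view, $p_w$ depends only on $x_c$ if $w\in W_c$, and is constant if $w$ lies in no $W_c$. Put
\[
F_c(x_c)=\prod_{w\in W_c}p_w(x_c),\qquad
Z_c(j)=\text{the average of $F_c$ over the $j$-subsets of $V_c\setminus S_c$}.
\]
The distribution of the view given $\sigma$ then has the form
\begin{equation}\label{eq:product}
\mathcal P_\sigma(\Pi)=G(\Pi)\prod_{c=1}^mZ_c(s+\sigma_c).
\end{equation}
All factors are positive on views that can occur.

We need two lemmas. The first says that each cell leaves a little uncertainty about its weight. The second says that this uncertainty adds up.

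\begin{lemma}[One cell]\label{lm:cell}
Fix $\sigma$ and $c$ with $\sigma_c=0$. With probability $1-o(1)$ over the view,
\[\max\{Z_c(s-1),Z_c(s+1)\}\ge m^{-1/2}Z_c(s).\]
\end{lemma}

Let $\Sigma_j$ be the set of $\sigma$ with sum $j$, and let $\mu_j$ be the average of $\mathcal P_\sigma$ over $\Sigma_j$. Write $\mathbf 1_c$ for the $c$-th unit vector, and define
\[
U^\pm(\sigma,\Pi)=\sum_{c:\ \sigma_c\ne\pm1}\min\Big\{1,\frac{\mathcal P_{\sigma\pm\mathbf 1_c}(\Pi)}{\mathcal P_\sigma(\Pi)}\Big\},
\]
with the same sign throughout.

\begin{lemma}[Three weights]\label{lm:three}
Let $\sigma$ be uniform in $\Sigma_0$ and $\Pi\sim\mathcal P_\sigma$. If $U^++U^-\to\infty$ in probability, then $\|\mu_0-\mu_1\|_1\to0$.
\end{lemma}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
The set $\Sigma_0$ is a largest one among the $\Sigma_j$, so $|\Sigma_0|\ge3^m/(2m+1)$. By the Chernoff bound, a uniform $\sigma\in\Sigma_0$ has at least $m/4$ zeros with probability $1-o(1)$. By Markov's inequality, with probability $1-o(1)$ the conclusion of Lemma~\ref{lm:cell} fails for at most $m/8$ of them. Then $U^++U^-\ge\sqrt m/8$.

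Lemma~\ref{lm:three} now gives $\|\mu_0-\mu_1\|_1=o(1)$. But $\mu_0$ and $\mu_1$ come from inputs of weights $k-1$ and $k$, on which $f$ differs, and the view determines the output. So the error is at least $\frac12-o(1)$ on some input.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:three}]
Fix a view. By (\ref{eq:product}), changing $\sigma_c$ affects only the $c$-th term of $U^-$. Hence $U^-(\sigma+\mathbf 1_c)\le U^-(\sigma)+1$, and
\[
\sum_{\sigma'\in\Sigma_1}\mathcal P_{\sigma'}
=\sum_{\sigma\in\Sigma_0}\ \sum_{c:\ \sigma_c\ne1}\frac{\min\{\mathcal P_\sigma,\mathcal P_{\sigma+\mathbf 1_c}\}}{U^-(\sigma+\mathbf 1_c)}
\ \ge\ \sum_{\sigma\in\Sigma_0}\mathcal P_\sigma\,\frac{U^+(\sigma)}{U^-(\sigma)+1}.
\]
Put $\xi^\pm=U^\pm/(U^\mp+1)$. As $|\Sigma_1|\le|\Sigma_0|$, every set $\mathcal A$ of views satisfies $\mu_1(\mathcal A)\ge\E[\xi^+1_{\mathcal A}]$. In particular $\E\xi^+\le1$. The same argument with $\Sigma_{-1}$ gives $\E\xi^-\le1$.

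Let $\Lambda=U^++U^-+2$ and $\zeta=(U^+-U^-)/\Lambda$. Then
\[
\xi^++\xi^--2=\frac{4(\zeta^2-1/\Lambda)}{1-\zeta^2}\ \ge\ 4\zeta^2-\frac8\Lambda .
\]
(If the numerator is negative, then $\zeta^2<\frac12$.) Taking expectations gives $\E\zeta^2\le2\E[1/\Lambda]\to0$. So $\xi^+=(1+\zeta-2/\Lambda)/(1-\zeta)$ tends to $1$ in probability. Consequently $\mu_0(\mathcal A)-\mu_1(\mathcal A)\le\E\max\{1-\xi^+,0\}\to0$, uniformly in $\mathcal A$.
\end{proof}

\subsection{Flipping one bit}

The rest of the section proves Lemma~\ref{lm:cell}. Condition on the inputs, pinned sets and pinned copies of the other cells, and drop the index $c$. Let $V'=V\setminus S$. Inputs are subsets of $V'$, and we write $z+i$ and $z-i$ for adding and removing an element. The actual input $x$ is a uniform $s$-subset of $V'$. Given the view, its distribution is proportional to $F$.

Fix a view and any $z\subseteq V'$. For $w\in W$ and $v\in V'$, define
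\[
b_w(z)=\ln\frac1{p_w(z)},\qquad \alpha_w(z,v)=\frac{p_w(z\triangle\{v\})}{p_w(z)}-1 .
\]
Let $Q^z_w$ be the distribution of $w$'s data on input $z$, given the pinned copies and $A_w(\pi)$. Then $1+\alpha_w(z,v)$ is the mean under $Q^z_w$ of $\ell(Y_{wv})$ if $v\notin z$, and of $1/\ell(Y_{wv})$ if $v\in z$. In particular it lies in $[1/K,K]$.

Let $\kappa_{wv}(z)$ be the relative entropy of the distribution of $Y_{wv}$ under $Q^z_w$, with respect to its unconditioned distribution on input $z$. The measure $Q^z_w$ is a product measure conditioned on an event of probability $p_w(z)$. Superadditivity of relative entropy and Pinsker's inequality therefore give
\begin{equation}\label{eq:budget}
\sum_{v\in V'}\kappa_{wv}(z)\le b_w(z),\qquad \sum_{v\in V'}\alpha_w(z,v)^2\le K^2b_w(z).
\end{equation}

The product formula also holds for prefixes of $\pi$, and step $t$ changes only the factor of $v_t$. So $p_w(x)$ is the product, over the steps at which $w$ speaks, of the conditional probability of $\pi_t$ given the past. There are four possible announcements, so the reciprocal of each factor has conditional mean at most $4$. Thus $\E e^{b_w(x)}\le4^{T_w}$, which implies
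\begin{equation}\label{eq:moments}
\E b_w(x)\le2T_w,\qquad \E b_w(x)^2=O((T_w+1)^2).
\end{equation}
The same holds if nothing is pinned in this cell.

We regard $\alpha(z,v)$ as a vector indexed by $W$, with the Euclidean norm. A bar denotes truncation of every coordinate to $[-1/K,1/K]$.

\begin{lemma}[One flip]\label{lm:one}
Let $\tau\ge1$ satisfy $\theta:=P_1[\ell>\tau]\le\frac12$. Put $B_1=d(n\theta+d^2\tau)$ and $B_2=d^2\chi$. If $i$ is uniform in $V'\setminus x$, then with probability $1-O(1/d)$,
\begin{equation}\label{eq:good}
F(x+i)\ge e^{-B_1}F(x)\qquad\text{and}\qquad\|\bar\alpha(x,i)\|^2\le B_2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\alpha_w=\alpha_w(x,i)$ and $\kappa_w=\kappa_{wi}(x)$. Since $|V'\setminus x|\ge n/2$, (\ref{eq:budget}) and (\ref{eq:moments}) give $\E\sum_w\kappa_w=O(d)$. Let $Q$ be the distribution of $Y_{wi}$ under $Q^x_w$, and put $\Delta=\sqrt Q-\sqrt{P_0}$. We use the standard inequality $\sum_y\Delta(y)^2\le\kappa_w$.

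We begin with the second claim. By the Cauchy--Schwarz inequality,
\[
|\alpha_w|=\Big|\sum_y\big(2\Delta\sqrt{P_0}+\Delta^2\big)\ell\Big|\le2\sqrt{\chi\kappa_w}+K\kappa_w .
\]
If $\kappa_w\le K^{-2}$, this gives $\alpha_w^2\le9\chi\kappa_w$. Otherwise $\bar\alpha_w^2\le K^{-2}<\kappa_w$. Hence $\E\|\bar\alpha\|^2=O(d\chi)$, and Markov's inequality applies.

For the first claim, let $\ell'=\min\{\ell,\tau\}$, $\nu=\E_{P_0}\ell'\in[1-\theta,1]$, and $u_w=(\E_Q\ell')/\nu$. Then $u_w\ge1/K$ and $1+\alpha_w\ge\nu u_w$. Averaging over the view gives $\E u_w=1$. The triangle inequality for the vectors $\sqrt{Q\ell'}$ and $\sqrt{P_0\ell'}$ gives $(\sqrt{u_w}-1)^2\le\tau\kappa_w/\nu\le2\tau\kappa_w$.

For $u\ge1/K$ we have $u-1-\ln u\le(5+4\ln K)(\sqrt u-1)^2$. Indeed, for $u\ge\frac14$ use $-\ln u\le2/\sqrt u-2$, and for $u<\frac14$ the left side is at most $\ln K$. Therefore
\[
X:=\ln\frac{F(x)}{F(x+i)}\le\sum_w\ln\frac1{\nu u_w}\le\sum_w\big(2\theta+1-u_w+O(d\tau)\kappa_w\big).
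\]
So $\E X\le O(n\theta+d^2\tau)$. By conditional independence, $\E e^{-X}=\E\prod_w\ell(Y_{wi})=1$, so the negative part of $X$ has mean at most $1$. The positive part thus has mean $O(B_1/d)$, and Markov's inequality finishes the proof.
\end{proof}

For a given view, call a pair $(x,i)$ \emph{good} if it satisfies (\ref{eq:good}). By Lemma~\ref{lm:one}, with probability $1-o(1)$ the view is such that the actual pair is good with conditional probability at least $\frac12$. This means that
\begin{equation}\label{eq:half}
\mathop{\rm avg}_{x,i}\ F(x)\,1[(x,i)\text{ is good}]\ \ge\ Z(s)/2,
\end{equation}
where the average is over all $s$-subsets $x$ and all $i\in V'\setminus x$.

\begin{proof}[Proof of Lemma~\ref{lm:cell} for $R\le N^{-1/3}$]
From (\ref{eq:half}) we get $Z(s+1)\ge e^{-B_1}Z(s)/2$. Here $m=\lfloor k^{1/3}\rfloor$, so it suffices to choose $\tau$ with $\theta\le\frac12$ and $B_1=o(\ln k)$.

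Write $\lambda=\lambda(k)$, so that $d=O(\lambda)$ and $n=O(e^{a\lambda})$. Take $\tau=e^{(1-\eta)\lambda}$, where $\eta\le\gamma/4$ is a small constant. If $\tau\ge K$, then $\theta=0$ and we are done. Otherwise define $q'<1$ by $dJ(q')=(1-\eta)\lambda$. By the choice of $d$,
\[
J(q')\ge\frac{1-\eta}{1-\gamma/2}\,\Phi(a)\ge(1+\gamma/4)\,J(q(a)).
\]
So $q'$ exceeds $q(a)$ by a positive constant, and in particular $a<a_0$. As $I/J$ is continuous and strictly increasing on $[1-\epsilon,1]$, we get $I(q')/J(q')\ge\max\{a-1,0\}+\eta'$, where $\eta'>0$ depends only on $\epsilon$ and $\gamma$. By (\ref{eq:tails}),
\[
\theta\le e^{-dI(q')}\le\exp\big(-(1-\eta)(\max\{a-1,0\}+\eta')\lambda\big).
\]
Thus $\theta=o(1)$ and $n\theta=O(e^{(1+\eta a_0-\eta'/2)\lambda})$. For small $\eta$ the latter is $O(\tau)$. Hence $B_1=O(d^3(\ln k)^{1-\eta})=o(\ln k)$.
\end{proof}

\subsection{Flipping two bits}

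Now let $R>N^{-1/3}$. Take $\tau=K$, so that $\theta=0$ and $B_1=d^3K$. The choice of $d$ and the inequality $D_2<D_\infty$ give $K\le(\ln k)^{1-\gamma/2}$ and $\chi\le(\ln\min\{k,1/R\})^{1-\gamma/2}$. Therefore
\begin{equation}\label{eq:sizes}
B_1=o(\ln s),\qquad K=s^{o(1)},\qquad B_2=o(\ln m).
\end{equation}
The factor $e^{B_1}$ may be much larger than $m$, so the previous argument is not enough. We will make the effects of single flips cancel, leaving only $B_2$.

Let $|z|=s-1$. Call an ordered pair of distinct $i,j\in V'\setminus z$ \emph{exceptional} for $z$ if $(z+j,i)$ and $(z+i,j)$ are both good, and yet
\[
F(z+i)F(z+j)>e^{5B_2}F(z)F(z+i+j).
\]
Let $\beta(z)$ be the fraction of pairs that are exceptional.

\begin{lemma}[Two flips]\label{lm:two}
If $h$ is a uniform element of the actual input $x$, then $\E\beta(x-h)\le K^{O(1)}s^{-1/4}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:cell} for $R>N^{-1/3}$]
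By Lemma~\ref{lm:two}, (\ref{eq:sizes}) and Markov's inequality, with probability $1-o(1)$ the view satisfies both (\ref{eq:half}) and
\begin{equation}\label{eq:rare}
e^{B_1}\,\E\big[\sqrt{\beta(x-h)}\ \big|\ \Pi\big]\le1 .
\end{equation}
Fix such a view. Let $y$ range over the $(s+1)$-subsets of $V'$, and let $i,j$ range independently over $y$. Write $x=y-i$ in (\ref{eq:half}), and apply the Cauchy--Schwarz inequality to the average over $y$. This gives
\[
\frac{Z(s)^2}4\le Z(s+1)\cdot\mathop{\rm avg}_{y,i,j}\frac{F(y-i)F(y-j)}{F(y)}\,1[(y-i,i)\text{ and }(y-j,j)\text{ are good}].
\]

The terms with $i=j$ contribute at most $e^{B_1}Z(s)/(s+1)\le Z(s)$ to the average. For $i\ne j$, the set $z=y-i-j$ is a uniform $(s-1)$-subset, and $(i,j)$ is a uniform pair outside it. The pairs that are not exceptional contribute at most $e^{5B_2}Z(s-1)$.

For an exceptional pair, goodness bounds the term by $e^{B_1}\sqrt{F(z+i)F(z+j)}$. The average of $F(z+i)F(z+j)$ over $i\ne j$ is at most $(\mathop{\rm avg}_hF(z+h))^2$. By the Cauchy--Schwarz inequality and (\ref{eq:rare}), exceptional pairs therefore contribute at most
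\[
e^{B_1}\mathop{\rm avg}_{z,h}\sqrt{\beta(z)}\,F(z+h)
=e^{B_1}Z(s)\,\E\big[\sqrt{\beta(x-h)}\ \big|\ \Pi\big]\le Z(s).
\]

Altogether, $Z(s)^2/4\le Z(s+1)\big(e^{5B_2}Z(s-1)+2Z(s)\big)$. If both $Z(s-1)$ and $Z(s+1)$ were below $e^{-5B_2}Z(s)$, we would get $\frac14\le3e^{-5B_2}$, which is false. By (\ref{eq:sizes}), $e^{-5B_2}\ge m^{-1/2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:two}]
Let $z=x-h$. Only a fraction $O(1/n)$ of the pairs involve $h$. So it suffices to bound the probability that a uniform pair of distinct $i,j\in V'\setminus x$ is exceptional. We write $\lesssim$ for inequality up to a factor $K^{O(1)}$. Put $t_w=T_w+1$, so that $\sum_wt_w\lesssim n$, and let
\[
\alpha=\alpha(z,i),\qquad\alpha'=\alpha(z,j),\qquad\alpha''=\alpha(z,h),
\]
\[
X_w=\frac{p_w(z+i+j)}{p_w(z)},\qquad\Gamma_w=X_w-(1+\alpha_w)(1+\alpha'_w).
\]
Thus $\Gamma_w$ is the covariance of $\ell(Y_{wi})$ and $\ell(Y_{wj})$ under $Q_w^z$.

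\medskip\noindent\textbf{Step 1: single flips are small.}
We have $b_w(z)\le b_w(x)+\ln K$ and $|\alpha''_w|\le K|\alpha_w(x,h)|$. Apply (\ref{eq:budget}) at $z$ and at $x$, and then (\ref{eq:moments}). This gives
\begin{equation}\label{eq:first}
\E\alpha_w^2=\E\alpha_w'^2\lesssim\frac{t_w}n,\qquad
\E\alpha_w^2\alpha_w'^2\lesssim\frac{t_w^2}{n^2},\qquad
\E\alpha_w''^2\lesssim\frac{t_w}s .
\end{equation}

\medskip\noindent\textbf{Step 2: pinning makes covariances small.}
We claim that
\begin{equation}\label{eq:pin}
\E\Gamma_w^2\lesssim t_w/n^2 .
\end{equation}
The experiment can be performed in the following order. Choose $x\subseteq V$ and $h$, run the protocol, and only then choose $r$, the $r$-subset $S\subseteq V\setminus x$, and $i,j$.

Fix $x,h,\pi$. Let $Q$ be the distribution of $w$'s data on input $z$, conditioned only on $A_w(\pi)$. Let $b^0=-\ln\Pr_z[A_w(\pi)]$. For $S\subseteq V\setminus x$, let $Q_S$ be the marginal on $Y_{wS}=(Y_{wv})_{v\in S}$. Let $g(r)$ be the average of $\KL(Q_S\|P_0^S)$ over the $r$-subsets $S$. Then $g(0)=0$ and $0\le g\le b^0$. Expanding in entropies shows that
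\[
g(r+2)-2g(r+1)+g(r)
\]
is the average mutual information under $Q$ between $Y_{wi}$ and $Y_{wj}$, given $Y_{wS}$, over $|S|=r$.

So the increments of $g$ are non-negative and non-decreasing. As $|V\setminus x|\ge3n/4$, the increments at all $r\le n/4+1$ are $O(b^0/n)$. By telescoping, the mutual information averaged over $0\le r\le n/4$ is $O(b^0/n^2)$.

By Pinsker's inequality, $\Gamma_w^2$ is at most $K^4$ times the mutual information given the observed value of $Y_{wS}$. That value is generated on input $x$ rather than $z$. Its distribution given $\pi$ has density at most $K^2$ with respect to $Q_S$, since $x$ and $z$ differ in one bit. Finally, $\E b^0\le2T_w+\ln K$ by (\ref{eq:moments}) without pinning. This proves (\ref{eq:pin}).

\medskip\noindent\textbf{Step 3: second differences cancel.}
Define
\[
\psi_w=\frac{p_w(z+i+j)-p_w(z+i)-p_w(z+j)+p_w(z)}{p_w(x)}=\frac{\Gamma_w+\alpha_w\alpha'_w}{1+\alpha''_w}.
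\]
By (\ref{eq:first}) and (\ref{eq:pin}), $\E\psi_w^2\lesssim t_w^2/n^2$. Fix $x,h,S,i,j$ and the pinned copies. Then $\psi_w$ is the conditional mean, given $\pi$, of
\[
\ell(Y_{wh})^{-1}\,(\ell(Y_{wi})-1)\,(\ell(Y_{wj})-1).
\]
These variables have mean zero. They are independent for different $w$, both before and after conditioning on $\pi$. Hence $\E\psi_w\psi_{w'}=0$ for $w\ne w'$.

\medskip\noindent\textbf{Step 4: summing over the listeners.}
We use $\ln u\le u-1$ and $|1/X_w-1|\le K^3(|\alpha_w|+|\alpha'_w|+|\Gamma_w|)$ to get
\[
H:=\ln\frac{F(z+i)F(z+j)}{F(z)F(z+i+j)}\le-\sum_w\frac{\Gamma_w}{X_w}
\le-\sum_w\Gamma_w+K^3\|\Gamma\|\big(\|\alpha\|+\|\alpha'\|+\|\Gamma\|\big).
\]
Call $w$ \emph{light} if $t_w\le\sqrt s$, and \emph{heavy} otherwise. For light $w$ we write $-\Gamma_w=\alpha_w\alpha'_w-\psi_w-\psi_w\alpha''_w$. Since $|\alpha_w-\bar\alpha_w|\le K\alpha_w^2$, and likewise for $\alpha'$, we obtain $H\le\|\bar\alpha\|\,\|\bar\alpha'\|+\mathcal E$, where
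\begin{align*}
\mathcal E={}&K^3\|\Gamma\|\big(1+\|\alpha\|+\|\alpha'\|+\|\Gamma\|\big)+\sum_{\rm heavy}|\Gamma_w|+\Big|\sum_{\rm light}\psi_w\Big|\\
&+\sum_{\rm light}|\psi_w\alpha''_w|+K\sum_{\rm light}|\alpha_w\alpha'_w|\big(|\alpha_w|+|\alpha'_w|\big).
\end{align*}
By Steps 1--3 and the Cauchy--Schwarz inequality, the means of these five terms are at most $K^{O(1)}$ times, respectively,
\[
\frac1{\sqrt n},\qquad
\sum_{\rm heavy}\frac{\sqrt{t_w}}n,\qquad
\Big(\sum_{\rm light}\frac{t_w^2}{n^2}\Big)^{1/2},\qquad
\sum_{\rm light}\frac{t_w}n\sqrt{\frac{t_w}s},\qquad
\sum_{\rm light}\Big(\frac{t_w}n\Big)^{3/2}.
\]
As $\sum_wt_w\lesssim n$ and $s\le n$, each is $\lesssim s^{-1/4}$. Hence $\Pr[\mathcal E>1]\lesssim s^{-1/4}$.

Suppose that $\mathcal E\le1$, so that $K\|\Gamma\|\le1$, and that both $(z+j,i)$ and $(z+i,j)$ are good. We have $\alpha_w(z+j,i)=\alpha_w+\Gamma_w/(1+\alpha'_w)$, and truncation does not increase distances. So $\|\bar\alpha\|\le\sqrt{B_2}+1$, and the same holds for $\bar\alpha'$. Thus $H\le(\sqrt{B_2}+1)^2+1\le5B_2$, and the pair is not exceptional.
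\end{proof}

\section{Conclusions}

We have found the order of the number of transmissions for every symmetric function at every radius at which a random planar network is connected. We have also found the leading constant whenever this number is superlinear. In that case an optimal protocol can spend all but a vanishing fraction of its transmissions on repeating the inputs, with only $O(N)$ spent on everything else.

The constant in the linear regime, where $\min\{k,1/R\}$ is bounded, remains open. Our results also use the two standing assumptions of the model: the order of speakers is fixed in advance, and the noise rate is exactly $\epsilon$.

\end{document}
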